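# Two-handed self-assembly of squares needs Θ(√α(N)) tile types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the tile complexity of squares in the two-handed assembly model at every temperature bound θ ≥ 2. With unrestricted temperature, the hardest square of side at most N needs Θ(√α(N)) tile types, where α is the inverse Ackermann function. The best previous upper bound was O(log\* N). We also determine, up to a constant factor, the tile complexity of every finite shape when scaling is allowed.

## 1. Introduction

### The model

In the two-handed assembly model (2HAM), a tile type is a non-rotatable unit square with a glue label on each side. Each label has a nonnegative integer strength, and abutting equal labels form a bond of that strength. A system consists of finitely many tile types and a fixed temperature τ ≥ 1.

Single tiles are *producible*. So is the *join* of two non-overlapping producible assemblies, provided the bonds between them have total strength at least τ. A producible assembly is *terminal* if it can take part in no join. A system *uniquely assembles* a finite connected shape S if every producible assembly can grow into a terminal assembly of shape S. It is *directed* if there is only one terminal assembly.

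Let C_θ(S) be the least number of tile types that uniquely assemble S at some temperature at most θ, and put C = C_∞. Write Q_n for the n×n square and S^m for S scaled by m. Logarithms are to base 2.

### Previous results

At constant temperature, almost all squares have tile complexity Θ(log n/log log n) [2, 3, 5]. In the seeded model, the complexity of scaled shapes is governed by the Kolmogorov complexity K(S) [4].

Schweller, Winslow and Wylie [5] discovered that long two-handed interfaces can extract information from large glue strengths. They proved C(Q_n) = O(2^{log\* n}) and asked whether this is optimal. The best bounds so far are due to Schweller [6] (December 2026):

C(Q_n) = O(log\* n) at temperature 16n, and min_m C(S^m) = O(log\* K(S)).

If a repulsive glue is allowed, O(1) tile types suffice for scaled shapes [7]. I know of no earlier unbounded lower bound for squares at unrestricted temperature. Paper [6] states none, although it mentions a lower-bound discussion in a companion write-up that I have not seen.

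### New results

Write f^{(x)} for the x-fold iterate of f. Define

A_0(x) = 2^x, A_{k+1}(x) = A_k^{(x)}(1), α(n) = min{k ≥ 1 : A_k(3) > n}.

The value A_k(x) is monotone in both arguments, and

A_k(2) = 4, A_{k+1}(x+1) = A_k(A_{k+1}(x)), A_k(x+1) ≤ A_{k+1}(x) for x ≥ 3. (1)

**Theorem 1.** For all large N and all 2 ≤ θ ≤ ∞,

$$\max_{n\le N} C_\theta(Q_n)=\Theta\left(\sqrt{\alpha(N)}+\frac{\log N}{\log(\theta+\log N)}\right).$$

The constants are absolute, and the upper bound is achieved by directed systems.

Thus the answer at unrestricted temperature is Θ(√α(N)). Temperature N^{Θ(1/√α(N))} is necessary and sufficient to reach it.

Let BB(x) be the longest running time of a halting x-state binary Turing machine started on a blank tape. This function eventually dominates every computable function [10]. Put β(n) = min{k ≥ 1 : BB^{(k)}(2) ≥ n}.

**Theorem 2.** For every finite connected shape S,

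$$\min_m C(S^m)=\Theta\left(\sqrt{\beta(|S|)}\right).$$

The constants are absolute, and the upper bound is achieved by directed systems.

Since β(|S|) ≤ β(K(S)) + O(1), this grows more slowly than every computable, nondecreasing, unbounded function of K(S). It is nevertheless unbounded, so the repulsive glue in [7] is necessary. Theorem 2 also shows that some squares are much cheaper than √α(n), so the maximum in Theorem 1 cannot be dropped.

### Method

The upper bounds adapt the central design of Doty, Patitz, Reishus, Schweller and Summers [1], who used it for fault tolerance at temperature 2. It has three ingredients.

1. Large parts are guessed nondeterministically, yet every guess has a place in the one terminal assembly.
2. Indispensable glues at both ends of an interface ensure that only complete interfaces bind.
3. Geometry decides which parts can meet, so the same glues serve many different joins.

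In [1] the geometry consists of bumps and dents. Here it is the distance between the two end glues. We use these ingredients to make t² successive, non-interfering measurements of glue strengths with O(t) tile types. Each measurement descends one level of the Ackermann hierarchy.

The lower bound shows that t² is the limit: the strengths of a t-type system can matter at only O(t²) widely separated scales.

## 2. Lower bounds

We use only one consequence of unique assembly of S: the largest producible assembly has exactly |S| tiles.

Fix t and put d = 4t. A system with at most t tile types can be written as a list of t types, with repetitions allowed, over the labels 1,…,d. Let γ be its vector of strengths.

The *contact vector* v of a join counts its bonds by label, so the join is allowed exactly when γ·v ≥ τ. Call a nonnegative integer vector *minimal* if it satisfies this inequality and lowering any positive coordinate violates it. Its *norm* is its largest coordinate.

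Put φ(q) = q^{2d+5} and Φ = φ^{(d)}.

**Lemma 3 (few scales).** Let s_0 ≥ d+1. Suppose v^1,…,v^r are minimal vectors whose norms s_1,…,s_r satisfy s_i > Φ(s_{i−1}). Then r ≤ d(d+1).

*Proof.* Fix i. Consider the d disjoint intervals (q, φ(q)] with q = φ^{(a)}(s_{i−1}) and 0 ≤ a < d. They all lie below the largest coordinate of v^i, so one of them contains no coordinate of v^i. Call its left endpoint q_i.

Obtain u^i from v^i by zeroing the coordinates greater than q_i. Among those coordinates, let j = j_i have the greatest strength. Put δ_i = τ − γ·u^i. Minimality gives δ_i > (v^i_j − 1)γ_j. Together with γ·v^i ≥ τ, this yields

φ(q_i)γ_j < δ_i ≤ d·s_i·γ_j. (2)

We claim that, for each j, the vectors z^i = (1, −u^i) ∈ Z^{d+1} with j_i = j are linearly independent. This implies the lemma.

Otherwise, let z^i be the first of them that is a combination of earlier ones, and put q = q_i. There are at most d+1 earlier ones, and they are independent. Each earlier index h has q_h < s_h ≤ q, so all entries involved have absolute value at most q.

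By Cramer's rule, the coefficients have absolute value at most (d+1)!·q^{d+1} ≤ q^{2d+2}. Take the inner product with (τ, γ) and apply the upper bound in (2) to the earlier indices:

δ_i ≤ (d+1)·q^{2d+2}·d·q·γ_j ≤ φ(q)γ_j.

This contradicts (2). ∎

The *s-profile* of a system is its list of tile types together with the set {v ∈ {0,…,s}^d : γ·v ≥ τ}. There are at most P(s) = d^d·2^{(s+1)^d} such profiles.

A profile defines its own assembly process, in which a join is allowed when its contact vector dominates a vector of the set. Let μ ≤ ∞ be the supremum of the sizes this process produces. Everything it produces is also producible in the original system.

**Lemma 4.** Suppose a system produces an assembly larger than the value μ of its s-profile. Then it has a minimal vector with norm in (s, 4μ].

*Proof.* Take a smallest assembly produced by the system but not by the profile. It is the join of two assemblies produced by the profile, so its contact vector has norm at most 4μ. That vector dominates a minimal vector. The minimal vector has norm greater than s, since the profile forbids the join. ∎

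The next lemma is a nested gap argument, in the spirit of the gap theorem [11].

**Lemma 5.** There is an absolute constant s\* such that, for every r ≥ 0 and s ≥ max(s\*, d+1), there are integers

s = σ_0 < σ_1 < … < σ_r < n² ≤ A_{2r+1}(s)

with the following property. For each i < r, no Φ(σ_i)-profile has μ in (σ_{i+1}/4, n²].

*Proof.* For r = 0, take n = s. Assume the lemma for r, and put

f = A_{2r+1}, P = P(Φ(s)), y_0 = Φ(s), y_{a+1} = f(4y_a).

One of the P+1 intervals (y_a, y_{a+1}], 0 ≤ a ≤ P, contains the value μ of no Φ(s)-profile. Set σ_1 = 4y_a and apply the induction hypothesis starting from σ_1. This supplies σ_2,…,σ_{r+1} and n, with n² ≤ y_{a+1}. All the gap conditions hold.

Since 4y ≤ f(y) for y ≥ 4, and y ≤ f^{(y)}(1),

n² ≤ y_{P+1} ≤ f^{(2P+2+Φ(s))}(1) = A_{2r+2}(2P+2+Φ(s)).

As d < s, the last argument is bounded by a tower of fixed height in s. For s ≥ s\* it is therefore at most A_1(s−1) ≤ A_{2r+3}(s−1). By (1), n² ≤ A_{2r+3}(s). ∎

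**Lower bound in Theorem 1.** Apply Lemma 5 with r = d(d+1)+1 and s = max(s\*, d+1). Suppose t tile types uniquely assemble the resulting square Q_n.

For each i < r, the system's Φ(σ_i)-profile has μ ≤ n², and hence μ ≤ σ_{i+1}/4 < n². By Lemma 4 there is a minimal vector with norm in (Φ(σ_i), σ_{i+1}]. These r vectors contradict Lemma 3.

So C(Q_n) > t. By (1), n ≤ A_{2r+s}(3), and 2r+s = O(t²). This gives the term Ω(√α(N)).

For finite θ, we may cap all strengths at θ. That leaves at most d^d(θ+1)^{d+1} systems. To assemble N different squares we need t·log(tθ) = Ω(log N), which gives the other term. ∎

**Lower bound in Theorem 2.** Suppose the largest producible assembly has M < ∞ tiles. Put σ_0 = d+1. Let μ_i ≤ M be the value of the system's Φ(σ_i)-profile, and put σ_{i+1} = max(Φ(σ_i), 4μ_i).

Whenever μ_i < M, Lemma 4 gives a minimal vector with norm in (Φ(σ_i), σ_{i+1}]. By Lemma 3, μ_i = M for some i ≤ d(d+1).

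A finite value μ can be computed from its profile by enumerating assemblies until no new one appears. The length of a Φ(σ_i)-profile is bounded by a fixed computable function of σ_i. Hence, for a fixed computable function h,

σ_{i+1} ≤ BB(h(σ_i)) ≤ BB^{(O(1))}(σ_i).

It follows that M ≤ BB^{(O(t²))}(2). If the system uniquely assembles S^m, then |S| ≤ M, so β(|S|) = O(t²). ∎

## 3. Computing with lines of tiles

We use a variant of the standard zig-zag simulation of Turing machines. Sections 3 and 4 describe the intended growth. Section 5 proves that nothing else can happen.

### Glues

Every non-null label includes a compass direction. It is an *output* on the side facing that direction and an *input* on the opposite side, and it appears on no other side. So every bond joins an output to an input.

There are three kinds of glue.

- *Ordinary* glues have strength τ/2 and carry a letter or a state.
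- *Strong* glues have strength τ and carry both a letter and a state.
- *Test* glues have strength at most τ/3 and are defined in Section 4.

The only exceptions are the private glues of the seed below, which carry neither letters nor states.

### Lines

Suppose one side of a rectangle shows a word of letter outputs. A *line* is a new layer of tiles along that side, laid from one corner to the other.

- The first tile has one strong input, on its inward side. It outputs a state forward, flagged *fresh*, and letters outward and backward.
- Each later tile has two ordinary inputs: a state from behind and a letter from the inward side. It outputs a letter outward and a non-fresh state forward.
- The last tile outputs a letter in place of the forward state. If another line follows, one of its two letter outputs is made strong. Choosing the outward one starts a line going back along the same side. Choosing the forward one starts a line along the adjacent side.

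States record the side and direction of their line. The inputs determine the tile, except at two nondeterministic choices in Section 4. A line is therefore one pass of a finite-state transducer.

Unless stated otherwise, a line *marks* the outward letter of its first tile and no other letter. A line ends when it reads a marked letter. All our lines have length at least 4, so **a last tile never has a fresh input**.

### The seed

The model has no designated seed, but we use that name for the following 4×4 square. Its sixteen tile types are bonded by distinct private glues along a Hamiltonian cycle. These glues are strong, except for the two at the northeast corner tile z, which are ordinary inputs of z.

The boundary shows blank letters. There are marks at the west ends of the north and south words and at the bottom of the east word. The north output of z is strong and starts the first line.

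### Moves

Between moves, control sits at the northeast or southeast corner.

- **N** consists of two lines on the north side, westward and then eastward.
- **S** is the same on the south side.
- **E** is one line on the east side. It takes control to the other corner and appends a blank to the north and south words.

Between moves, the north and south words are marked only at their west ends. The east word is marked only at the end away from the control. Every move preserves this, so every line ends at the correct corner.

The north and south words serve as two tapes, each with several tracks. An N or S move can perform a Turing machine step, and an E move switches tapes. We will use three facts.

- T machine steps cost O(T) lines.
- A computation within the existing north tape does not change the width.
- O(1) states and K letters need O(K) tile types. This includes applying any O(1) fixed maps on the letters, such as a successor map.

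## 4. Reading a table from the glue strengths

Fix a p×c table X of nonnegative integers. A *program* is a deterministic Turing machine of constant size that receives p and c, halts, and may use the following call.

> **READ(I, L)**, for a nonempty set I of rows, returns the first unread entry of each row in I. These entries must exist and be less than L.

We implement such a program with **O(p+c) tile types**, although the table has pc entries.

### Strengths

Let L\* be the largest bound L used in the run. Let ρ ≥ 2 be an integer at least as large as every bound used to read an entry outside column 1. Put

H = c·L\*·ρ^c + 1, τ = 6H. (3)

Each row i gives two *signed rows*, (i,+) and (i,−). If X_{i,l} is read with bound L, set

x_{(i,+),l} = X_{i,l}, x_{(i,−),l} = L − 1 − X_{i,l}.

For entries that are never read, set both to 0. For a signed row j, put

δ_j = 1 + Σ_l x_{j,l}·ρ^{c−l} ≤ H.

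The test glues all point north and have the following strengths.

| Glue | Strength |
|---|---|
| end glues ⟨ and ⟩ | 2H each |
| a_j, for each signed row j | 2H − δ_j |
| g_l, for each column l | ρ^{c−l} |

One tape track has a letter for each test glue. Its blank letter ∘ stands for the null glue. Using the successor map and a binary counter, O(1) states suffice to write any desired test letter, and to find p and c by counting letters.

### Fields

Consider a call READ(I, L). Let j be a signed row of I, and let l be its first unread column. For 0 ≤ y ≤ L, define the *field*

$$F_j(y)=a_j\;g_1^{x_{j,1}}\cdots g_{l-1}^{x_{j,l-1}}\;g_l^{\,y}\;\circ^{\,L-y}.$$

This word involves only entries already read, so the machine can compute it. Its g-glues have total strength less than H. The *master word* is the concatenation of the words F_j(L) over all signed rows of I.

### Preparation

The machine writes the master word on the south tape, starting in cell 2, and flags its last field. On both tapes it stores a record containing its suspended configuration, the current call, and all earlier calls and answers.

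It then widens the rectangle until the width w exceeds p + c + 2 plus the lengths of the record and the master word. It flags north cell w and leaves control at the northeast corner. Let h be the height at this moment.

It now chooses nondeterministically to become a *key* or a *lock*. Thus all parts share one recursively built subassembly, as in [6].

### Keys

A key performs the moves E, S, E, N, E, followed by one westward line on the south side.

- The eastward line of the S move nondeterministically selects one field and erases the others. It must select the last field if it has selected no earlier one. The state remembers only the sign of the selected signed row j.
- The N move erases the north word and writes this sign in cell 1. Its northwest tile marks its west letter instead of its north letter.
- The final line shows test inputs on its south side. Its first tile shows ⟩, its last tile shows ⟨, and the tiles between show the test letters of the tape. No line follows.

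Call the result *key j*. All keys of this call have width W = w+3 and height h+5. Their north words are unmarked, and their east and west words are marked only at the top.

### The lock

For i ∈ I and 0 ≤ y ≤ L, the *site* (i,y) is the following word of length W. It has ⟨ in cell 1 and ⟩ in cell W. It has F_{(i,+)}(y) and F_{(i,−)}(L−y) in the cells that these two fields occupied on the south tape. It is blank elsewhere.

List every site twice, in a fixed order, giving m = 2|I|(L+1) sites. The lock performs pairs of E moves until its width is mW+2. This width is reachable, because m is even and the width is even whenever control is at the north. The lock then writes the m sites consecutively in north cells 2,…,mW+1.

Testing the width and writing the sites require only the record and O(1) binary counters. Both tasks run within the existing north tape, so they do not change the width.

In a last N move, the eastward line shows the sites as test outputs. Its two extreme tiles instead output ordinary states northward. These start two lines called *posts*, which have no first tile and wait for keys to arrive.

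```
post |  key  |  key  | ... |  key  | post
post |<----->|<----->| ... |<----->| post
  ^  |< site>|< site>| ... |< site>|  ^
                  lock
```

**Lemma 6.** Key j, placed exactly over site (i,y), binds if and only if either

- j = (i,+) and y > X_{i,l}, or
- j = (i,−) and y ≤ X_{i,l},

where l is the first unread column of row i.

*Proof.* If any of ⟨, ⟩, a_j is unbound, the total strength is less than 5H. So j must belong to row i. Put y′ = y for the sign + and y′ = L−y for the sign −. The total strength minus τ is

$$(y'-x_{j,l})\,\rho^{c-l}-\Big(1+\sum_{l'>l}x_{j,l'}\,\rho^{c-l'}\Big).$$

Every x_{j,l′} with l′ > l is less than ρ, so the bracket lies in [1, ρ^{c−l}]. The key therefore binds exactly when y′ > x_{j,l}. This is the stated condition. ∎

Thus **every site accepts exactly one key, and every key is accepted somewhere**: key (i,−) at y = 0, and key (i,+) at y = L.

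### Resuming

The posts run north along the outer sides of the first and last keys, and end at the marks on top. The west post ends by showing a marked letter northward. The east post ends by starting an N move.

The first line of this move crosses every key and ends above the west post. It cannot finish until the lock, all keys and both posts form a complete rectangle. The marks then satisfy the invariant of Section 3.

The south tape still holds the record. On the north tape, the keys over the sites of row i show exactly 2(X_{i,l}+1) minus signs. The machine counts them and resumes the program.

We record two consequences.

- **Size.** A call takes perimeter s to (s+L+p+c)^{O(1)}, with an absolute exponent. Indeed, all earlier bounds are less than s, and each task above takes polynomial time.
- **Parity.** After a call the height is odd, because the keys have height h+5 and the lock's height is congruent to h modulo 2. Moves preserve this parity.

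## 5. Nothing else assembles

Consider a program as above, possibly with no calls. Let it be followed by a finite deterministic sequence of lines of length at least 4, laid in unused cells.

Call an assembly *intended* if it arises from the seed by repeatedly adding a tile according to the line rules, or adding a complete key at a complete site of the same call that accepts it. The tile set consists of the types that occur in intended assemblies. Let Z be the final assembly obtained by always choosing to become a lock.

Every intended assembly is producible. It is also a translate of a subassembly of Z. If it has always chosen "lock", this follows from determinism and Lemma 6. Otherwise it is part of a key, and every key occurs in Z.

A glue is *exposed* if it faces an empty cell. The construction gives each intended assembly three properties.

**(a)** Its only exposed inputs are test inputs, on the bottom line of a key that has not yet docked. The unused inputs of a docked key face tiles of the lock.

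**(b)** Its exposed test outputs all lie on the top line of a single lock, and it never exposes both test outputs and test inputs. This holds because a lock is completely covered before the program resumes.

**(c)** Every exposed output carrying a state points to the next cell of a line.

**Proposition 7.** The system is directed, and every producible assembly can grow into Z.

*Proof.* A *fragment* is a subpath of the strongly bonded path formed by the seed without z. A *small piece* is either a single tile outside this path, or a domino of two such tiles joined by a strong bond. In a domino, the *old* tile supplies the strong output and the *new* tile starts a line.

Every small piece occurs in an intended assembly. For a domino, take an intended assembly in which its old tile has just been placed, and add its new tile.

We show by induction that every producible assembly is a fragment, a small piece or intended.

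A small piece has at most one test glue, because lines carrying test glues do not end in a strong output. Since τ/2 + τ/3 < τ, **any join involving a small piece uses a strong bond or two ordinary bonds**. Also, the exposed non-test inputs of a small piece are either one strong input or two ordinary inputs.

*Two small pieces.* Each of their tiles has at most one strong glue, so a strong bond joins two single tiles into a domino.

Two ordinary bonds would require two dominoes forming a 2×2 square. A domino has exactly one ordinary input on its long sides, and it belongs to the old tile. On that same long side, the new tile shows its fresh state. This holds whether the new line reverses or turns the corner, and it also holds when the old tile is z.

The two bonds would use the long-side inputs of both dominoes. Each of these inputs would then be bound to the other domino's fresh state. But an old tile never has a fresh input, so no such join exists.

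*A fragment and another assembly.* Fragments expose only private glues and letter outputs. Two fragments can only join into a fragment. By (a), a fragment has no bond with an intended assembly.

A small piece joining a fragment must have all its non-test inputs bound. The fragment supplies no state, so the piece is z or a domino whose old tile is z. The fragment must contain both ends of the path, so it is the whole path. The result is intended.

*A small piece and an intended assembly.* By (a), all ordinary or strong bonds lead into the small piece. So all its non-test inputs are bound, and one of them carries a state. By (c), the join adds the next tile of a line, and possibly the first tile of the following line. The result is intended.

*Two intended assemblies.* By (a) and (b), all bonds run from the top line of one lock to the bottom line of one undocked key. That bottom line has at most one ⟨, one ⟩ and one a-glue, and its other glues total less than H. So all three must be bound. The tile carrying ⟨ is the key's last tile, so the key is complete.

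Number the calls in order, and let W_r and m_r be the parameters of call r. On a key of call r, the end glues are at distance W_r − 1. On the lock of call r, the distance from any ⟨ to any ⟩ east of it lies in [W_r − 1, m_rW_r − 1]. These intervals are disjoint, since W_{r+1} > m_rW_r.

Hence the key and the lock belong to the same call, and the key lies exactly over one site. That site is complete, because its line is laid from west to east and its ⟩ is present. By Lemma 6, the join is intended.

This completes the induction. Every producible assembly Y is therefore, after translation, a subassembly of Z. In particular, Z is terminal.

It remains to show that Y can grow into Z, which is a special case of Doty's union theorem [8]. If Y ≠ Z, consider a binary tree of joins producing Z. Take a lowest node that meets Y but is not contained in it. One of its children is contained in Y and the other is disjoint from Y. The latter can join Y. Repeating this step yields Z. ∎

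## 6. Squares

**Lemma 8.** Suppose a w×h rectangle has control at its northeast corner, and two north tracks each hold n ≥ 100(w+h) in binary. Then a fixed finite-state rule extends it to an n×n square, changing the south word only by appending blanks. If h and n are odd and w is even, the last move is an E ending at the southeast corner.

*Proof.* Regard the two tracks as counters U and V, with least significant bits at the west. An eastward line can subtract a bounded amount from each and report any result below 8.

We first measure the rectangle. Give each letter a *tick* flag, initially off. Cells added to a side from now on are created ticked.

Repeat the moves E, E, N. In each round, tick one unticked north cell and one unticked east cell, where these exist. Subtract 2 from both counters. Subtract a further 1 from U if a north cell was ticked, and from V if an east cell was ticked. Stop after the first round with no tick.

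This takes at most w+h rounds. Now U = n − width and V = n − height, and both dimensions are at most n/10.

While U ≥ 8, perform eight E moves and one N move, subtracting 8 from U and 2 from V. This adds at most n/4 to the height. Keep the remaining value of U in the state, and perform 2⌊U/2⌋ E moves.

While V ≥ 2, perform an N move and subtract 2 from V. Then perform one E move if U is odd. Finally, if V = 1, lay one horizontal line from the corner holding control.

In the stated parity case, U is odd and V ends at 0. ∎

**Upper bound in Theorem 1.** It suffices to prove the bound for each Q_n with n in place of N, since the bound is nondecreasing. Squares of bounded size can be hard-coded, so let n be large.

*Case θ ≥ log n.* Let λ = min(θ, n), and let ε < 1/2 be a small positive absolute constant. Let b be the largest power of two that is at most ε·log λ. Put

B = 2^b, D = ⌈log(n+1)/b⌉, c = ⌈√α(b)⌉, k = c².

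For 0 ≤ j ≤ k, let ξ_j be the largest x with A_j(x) ≤ b. Then ξ_0 = log b. Also ξ_k = 2, because 4 ≤ b < A_k(3).

For j < k, put L_j = A_{j+1}(ξ_{j+1}). By (1), A_j(L_j) = A_{j+1}(ξ_{j+1}+1) > b. Therefore

ξ_j < L_j ≤ b. (4)

So each ξ_{j+1} determines a bound that is large enough to read ξ_j, yet never exceeds b.

Use a table with c+D rows and c columns. The first c rows contain ξ_{k−1},…,ξ_0, row by row. The other D rows contain the base-B digits of n in column 1.

The program starts from ξ_k = 2. For j = k−1,…,0, it computes L_j and reads ξ_j with that bound. It then computes B = 2^{2^{ξ_0}}, reads all D digits in one call with bound B, and writes n in binary.

We check the three resources.

- **Tile types.** There are O(c+D) = O(√α(n) + log n/log(θ + log n)) of them.
- **Temperature.** By (4), we may take ρ = b and L\* = B. Then (3) gives τ = 6(cBb^c + 1) ≤ B² ≤ θ, since c·log b = o(b).
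- **Space.** Each L_j is computable in time polynomial in b and k: tabulate the recurrence (1) with values capped at 1, 2, 3,… until the desired value is below the cap. Each of the first k = O(α(n)) calls raises the size bound to a constant power. After these calls the perimeter is (log n)^{2^{O(α(n))}} = n^{o(1)}. After the last call and the output it is (B + n^{o(1)})^{O(1)}. Since B ≤ n^ε, this is at most n/100 for a suitable ε.

Lemma 8 and Proposition 7 finish this case.

*Case θ < log n.* We use the large-base encoding idea of [3]. Let m be the least power of two with m·log m > log n, so m = O(log n/log log n). Encode the m base-m digits of n as a map from an alphabet of m letters to itself.

Using this map and the successor map, a machine with O(1) states writes n in binary in time m^{O(1)}. It makes no calls, so we can take τ = 2. Lemma 8 and Proposition 7 give a directed system with O(m) tile types. ∎

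## 7. Scaled shapes

We prove the upper bound in Theorem 2. As in [4], we build the shape block by block. As in [9], we follow a Hamiltonian cycle of the doubled shape.

### A tour of the shape

Split each cell of S into four quarters. Two opposite corners of each quarter are midpoints of edges of its cell. Call them its *entry* and *exit* corners, in clockwise order around the cell.

Start with the clockwise 4-cycle of quarters in each cell, and fix a spanning tree of S. For each tree edge, splice the two cycles at the shared midpoint: a quarter exiting there now continues to the quarter directly across the cell edge.

The result is one cycle through all quarters. Consecutive quarters share a side, and the exit corner of one is the entry corner of the next.

Start at the northeast quarter of an easternmost cell. It exits at its southeast corner, through its south side. Give each later quarter an instruction: *straight* if it exits through the side opposite its entry side, *turn* otherwise, and *stop* if it is last. Let π be the resulting word, of length 4|S| − 1.

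### The first block

Put c = ⌈√β(|S|)⌉ and use a (c+1)×c table. The program starts with y = 2 and repeats the following c² times.

1. Read the index of a longest-running halting y-state machine. The bound L is the number of y-state machines.
2. Simulate that machine and replace y by its running time BB(y).

Now y ≥ |S|. One more call, with bound 4^{4y}, reads π as a base-4 number with nonzero digits. The machine writes π followed by its reversal on an otherwise blank south track, starting in cell 3.

Next it performs pairs of E moves, ticking one east cell per pair on a separate track, until all east cells are ticked. This makes w ≥ max(h, 12). One N move then fills two north tracks with ones. They represent the odd number n = 2^w − 1 ≥ 100(w+h+2).

The height is odd and the width is even. So Lemma 8 produces an n×n block with control at its southeast corner. Its south word is a palindrome when blanks are ignored, and it has at least two blanks at each end. We make the south output of its last tile strong, which starts the second block.

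### Later blocks

Each later block consists of n zig-zag lines on the exit side of its predecessor. Use local coordinates in which the entry corner is in row 1, column 1, and line i is row i. Since n is odd, the last tile is at (n,n), the exit corner.

The lines copy the word from row to row, with three additional finite-state rules.

1. Line 1 erases the first instruction it meets and remembers it. Line 2, running the other way, erases the first instruction it meets, which is the mirror copy.
2. Each odd line i < n picks up the symbols in columns i and i+1. It finds them as the first two unticked cells and ticks them; line 1 discards old ticks. Lines i and i+1 output these symbols on the side beyond column n. Line 1 marks the letter it outputs there.
3. Line n recognizes that it is last because its first unticked cell is its final cell. That cell holds a blank, which it outputs on both sides.

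Columns 1 and 2 are blank, so rule 2 copies the word as it stands after both erasures. Both sides meeting at (n,n) therefore show the shortened word, marked only at the end away from that corner. The word is still a palindrome apart from blanks, with at least two blanks at each end.

The last tile makes its outward output strong for *straight*, its forward output strong for *turn*, and neither for *stop*. By induction, the blocks follow the tour and fill exactly S^{2n}.

These rules add O(1) tile types, and all their lines lie in unused cells. By Proposition 7, the system is directed and uniquely assembles S^{2n} with O(c) = O(√β(|S|)) tile types. ∎
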